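# Rigorous Bounds on the Low-Temperature Scaling of Random Ferromagnetic-Antiferromagnetic Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove power-law bounds for the spin-1/2 Heisenberg chain with couplings uniformly distributed between $-J_0$ and $J_0$. The correlation length is at most $T^{-3/4}$, the mean gap of $L$ sites is at most $L^{-11/6}$, and the entropy per site is at least $T^{3/5}$. The exponent $\alpha=1/2z$ of the cluster picture is therefore at most $3/11$, and the recently predicted spin-wave scaling $z=3/2$ is excluded for this model. The cause is that sequences of singlets form weak links much more often than the bare bond distribution does. The bounds are one-sided and do not determine $\alpha$.

---

Heisenberg chains with both ferromagnetic (FM) and antiferromagnetic (AF) bonds describe the alloy Sr$_3$CuPt$_{1-x}$Ir$_x$O$_6$ [1] and the low-energy moments of depleted spin ladders [2]. They are unfrustrated, and the spin of their ground state is known exactly. Nevertheless their low-temperature behavior remains in dispute.

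The real space renormalization group (RSRG) predicts that spins lock into clusters of length $\bar l\propto T^{-2\alpha}$, with $\alpha=0.22\pm0.01$ [3]. The gap of a cluster then scales as $\bar l^{-z}$ with $z=1/2\alpha$. Frischmuth and Sigrist fitted this picture to quantum Monte Carlo (QMC) data for a box distribution of bonds and obtained $\alpha=0.21\pm0.02$ [4,5]. The RSRG is uncontrolled here, however, and the clusters in these simulations contained only about 18 spins.

Fava, Jacobsen and Nahum later argued that the ground state is ordered, with spin waves that have $z=3/2$ as in the classical chain [6,7]. This gives an entropy $\propto T^{2/3}$ and a correlation length $\propto1/T$. For a bond density $\propto|J|^\nu$ they proposed $z=3/2$ if $\nu>0$, and $z=\frac12+\frac1{1+\nu}$ if $\nu<0$. Both expressions give $3/2$ for the box distribution, so the anomalous exponent would be a transient. Li, Shao and Sandvik instead found $z=3.00\pm0.09$ for this distribution, from QMC on up to 88 sites [8]. We know of no rigorous result that decides whether spin-wave scaling is eventually reached.

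Here we prove that it is not. We consider the open spin-1/2 chain of $L$ sites,

$$H=\sum_i J_i\,\vec S_i\cdot\vec S_{i+1},\tag{1}$$

with independent $J_i$ uniform on $(-J_0,J_0)$, and set $J_0=1$. Let $\Delta_L$ be the gap above the ground multiplet, $S(T)$ the Gibbs entropy, and $\sigma(T)=\liminf_L S(T)/L$. A bar denotes the disorder average. We show that

$$\overline{|\langle\vec S_i\cdot\vec S_j\rangle|}\le e^{-T^{3/4}|i-j|}\qquad\text{for small }T\text{ and all }L,\tag{2}$$

$$\overline{\Delta_L}\le L^{-11/6}\qquad\text{for large }L,\tag{3}$$

$$\sigma(T)\ge T^{3/5}\qquad\text{for small }T,\text{ almost surely.}\tag{4}$$

Each inequality differs from the spin-wave prediction by a power, so logarithmic corrections cannot reconcile them.

Two physical ideas from earlier work enter. A singlet of strength $K$ between two weak bonds $v,v'$ transmits a coupling $vv'/2K$ [9], which produces Griffiths effects in dimerized chains [10]. Also, weak links at spacing $\ell$ couple spins of size $\sqrt\ell$, which lowers the excitation energy by this factor [3,6]. Our contribution is to establish both effects for Eq. (1) without decimation, perturbation theory or any assumption of order.

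We use the loop representation [11,12]. Put $\epsilon_1=1$ and $\epsilon_{i+1}=-{\rm sgn}(J_i)\,\epsilon_i$. Call $Q_I=\sum_{i\in I}\epsilon_i$ the charge of a set $I$ of sites, and $Q$ that of the whole chain. The ground states form one multiplet, of spin $|Q|/2$ [13].

Links are placed on bond $i$ at Poisson rate $|J_i|/2$ along the imaginary-time circle of length $\beta=1/T$. An FM link exchanges the two world lines. An AF link joins the two lines below it and the two above it. A link configuration $\omega$ is reweighted by $2^{\#(\omega)}$, where $\#$ counts the resulting loops, and each loop $\gamma$ receives an independent fair sign $s_\gamma$. We write $\mathbb P$ and $\mathbb E$ for this measure. In it, $S_i^z(\tau)=\epsilon_is_\gamma/2$ on the loop through $(i,\tau)$. At time zero, therefore,

$$S_I^z=\tfrac12\sum_\gamma s_\gamma w_\gamma(I),\qquad \sum_\gamma w_\gamma(I)=Q_I,\tag{5}$$

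where the integer $w_\gamma(I)$ is the sum of $\epsilon_i$ over the points $(i,0)\in\gamma$ with $i\in I$.

The signs $\epsilon_i$ orient the loops. An added link thus splits a loop if both its ends lie on that loop, and otherwise merges two loops. It changes the weight by a factor 2 or 1/2. By the Mecke formula [14], the conditional density of links on bond $i$ lies between $|J_i|/4$ and $|J_i|$.

We now define the weak links. Consider $2n+1$ consecutive bonds with magnitudes $v_0,K_1,v_1,\dots,K_n,v_n$. The bonds $K_k$ are AF and are called dimers. The other bonds may have either sign. With $K_0=K_{n+1}=1$, let

$$x_k=\frac{v_{k-1}+v_k}{K_k},\qquad y_k=\frac{v_k}{\min(K_k,K_{k+1})},\qquad R(x)=\frac{(1-\frac34x)^{-3}+(1+\frac14x)^{-3}}{2},$$

$$u_0=1,\qquad u_k=\prod_{j=1}^k\frac{v_{j-1}}{2K_j}\cdot\frac{1.001\,R(x_j)}{1-2y_j^2}.\tag{6}$$

We call these bonds a *barrier* if, for all $k$,

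$$y_k\le\tfrac14,\quad K_k\ge\tfrac1n,\quad v_n\le n^{-7},\quad u_k\ge e^{-n^2},\quad e^2u_n\le\kappa:=e^{-dn},\tag{7}$$

where $d=6.19$. In a barrier $x_k\le\frac12$. The Taylor coefficients of $R$ are nonnegative and $R(\frac12)<2.4$, so on $[0,\frac12]$

$$1\le R(x)\le1+\tfrac34x+4.1\,x^2\le2.4.\tag{8}$$

Throughout, $n$ is large and $\beta>2n^7$.

The links on $K_k$ divide the two world lines of dimer $k$ into *cells*, as in the cluster picture of Ref. [12]. We refer to links on the bonds $v_k$ as side links. A cell without side links is a closed loop. Side links on $v_1,\dots,v_{n-1}$ join cells into clusters, and a loop can leave a cluster only through $v_0$ or $v_n$. A link on $v_n$ is a *crossing* if its cluster also carries a link on $v_0$.

Fix a time $t$, and consider the window formed by the bonds of the barrier at times within $n^7$ of $t$. Let $\Gamma$ consist of the world line to the left of $v_0$, the cells that reach the top or bottom of the window, and all cells joined to these by side links on $v_0,\dots,v_{n-1}$ inside the window. Let $E_t$ be the event that dimer $n$ belongs to $\Gamma$ at time $t$. A crossing at time $t$ implies $E_t$. Our central estimate is

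$$\mathbb P(E_t\mid\text{all links outside the window})\le\kappa.\tag{9}$$

To prove it, note first that $E_t$ does not depend on the links on $v_n$. Summing over these links changes any weight by a factor between 1 and $e^{2n^7v_n}\le e^2$. We may therefore condition on their absence from the window, at the price of a factor $e^2$. Under this conditioning, let $g_k(t')$ be the probability that dimer $k$ belongs to $\Gamma$ at time $t'$, with $g_0=1$ and $g_{n+1}=0$. We derive a recursion for $g_k$ in the spirit of the Simon-Lieb inequality [15].

Take a time interval $c$ of length $\lambda$ inside the window. Write $K=K_k$ and $W=v_{k-1}+v_k$, omitting $v_k$ if $k=n$. Let $\omega$ consist of all links except those in $c$ on these three bonds. A first dimer link anywhere in $c$ changes $\#(\omega)$ by the same amount $\delta=\pm1$, and every further dimer link adds a loop. Side links inserted afterwards cost at most a factor 1/2 each. Up to the common Poisson normalization, the total weight of all ways of filling $c$ is thus at least

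$$2^{\#(\omega)+\delta-1}\,e^{(K+W/4)\lambda}.\tag{10}$$

Alternatively, make $c$ a cell by placing dimer links at its two ends. This has weight density $(K/2)^2\,2^{\#(\omega)+\delta+1}$. In the resulting configuration, let $A_-$ and $A_+$ be the sets of times in $c$ at which the left and right neighbors belong to $\Gamma$, and put $\mu=v_{k-1}|A_-|+v_k|A_+|$.

The cell joins $\Gamma$ only if it has a side link in $A_\pm$. The first such link merges two loops. So does the first side link outside $A_\pm$, because it leads to a separate cluster whose loops close inside the window. Every other link gains at most a factor 2. The side links therefore contribute at most

$$\frac{e^\mu-1}{4}\Big(1+\frac{e^{W\lambda-\mu}-1}{4}\Big)\le\frac\mu4\cdot\frac{1+e^\mu}2\cdot\frac{1+e^{W\lambda-\mu}}2\le\frac\mu8\,(1+e^{W\lambda}).\tag{11}$$

Dividing by Eq. (10), the probability density that $c$ is a cell belonging to $\Gamma$ is at most

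$$\tfrac18K^2e^{-(K+W/4)\lambda}(1+e^{W\lambda})\,\mathbb E\mu.$$

The neighboring points counted by $A_\pm$ stay in $\Gamma$ however $c$ is filled. Hence $\mathbb E\mu\le\int_c(v_{k-1}g_{k-1}+v_kg_{k+1})$.

We integrate over all intervals that contain $t'$ and have $\lambda\le n^4$, whose measure is $\lambda\,d\lambda$. The cell at $t'$ is longer than $n^4$ with probability at most $2e^{-Kn^4/8}$, since dimer links have conditional density at least $K/4$. For $t'$ at distance at least $n^4$ from the ends of the window, we obtain

$$g_k(t')\le2e^{-n^3/8}+\frac{R(x_k)}{2K_k}\big(v_{k-1}\hat g_{k-1}+v_k\hat g_{k+1}\big),\tag{12}$$

where $\hat g$ is the supremum of $g$ over times within $n^4$ of $t'$.

The sequence $u_k$ is a supersolution. By Eqs. (6)-(8), for $k<n$,

$$\frac{R(x_k)}{2K_k}\cdot\frac{v_{k-1}u_{k-1}+v_ku_{k+1}}{u_k}\le\frac{1-2y_k^2}{1.001}+1.001\cdot\frac{2.4^2}{4}\cdot\frac87\,y_k^2\le\frac1{1.001}.$$

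For $k=n$ the second term is absent. Let $G_j$ be the supremum of $g_k(t')/u_k$ over $0\le k\le n$ and $|t'-t|\le jn^4$. Then

$$G_{n^3}\le e^{n^2},\qquad G_j\le\max\big(1,\;2e^{n^2-n^3/8}+G_{j+1}/1.001\big).$$

After $n^3$ steps we reach $G_0\le1$. Thus $g_n(t)\le u_n$, which proves Eq. (9).

Equation (9) makes the spin on either side of a barrier nearly conserved. Let $N(\tau)$ count the crossings in a time interval of length $\tau$. Links on $v_n$ have conditional density at most 1. For times more than $2n^7$ apart the windows are disjoint, and Eq. (9) can be applied twice. The Mecke formula therefore gives

$$\mathbb EN(\tau)\le\kappa\tau,\qquad \mathbb EN(\tau)^2\le\kappa\tau\,(1+4n^7+\kappa\tau).\tag{13}$$

These bounds also hold conditionally on all links outside the barrier.

Let $X$ be the total $S^z$ to the right of $v_n$. Add to it the $S^z$ of those cells whose cluster has no link on $v_0$, which is at most $n$ in modulus. Cells begin and end with zero $S^z$, so this sum changes only at crossings, and then by at most 1. Hence $|X(\tau)-X(0)|\le2n+N(\tau)$.

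For $\tau\le1/\kappa$, Eq. (13) now bounds $D(\tau)=\mathbb E[X(\tau)-X(0)]^2$ by $20n^7$. By the spectral representation, $D$ is concave on $[0,\beta]$, and $D(0)=0$. Consequently

$$D(\tau)\le20\,n^7(1+\kappa\tau)\qquad(0\le\tau\le\beta).\tag{14}$$

Next we count barriers, by a change of measure. In a tilted ensemble, whose averages we denote by $[\,\cdot\,]$, take the $K_k$ to be AF with density $2K$. For $k<n$ take $y_k=U_k^4/4$ with $U_k$ uniform on $(0,1)$, and take $v_n$ uniform on $(0,n^{-7})$. All these variables are independent, and the signs of the bonds $v_k$ remain fair. Away from the two ends, with $M_k=\min(K_k,K_{k+1})$,

$$[\ln K]=-\tfrac12,\quad[\ln M]=-\tfrac34,\quad[\ln y]=-\ln4-4,$$

$$[y]=\tfrac1{20},\quad[y^2]=\tfrac1{144},\quad[M_k/K_k]=\tfrac56,\quad[M_k^2/K_k^2]=\tfrac34.$$

The likelihood ratio relative to the box distribution is $4K_k$ for a dimer, $U_k^{-3}/M_k$ for $v_k$, and $n^7$ for the last bond. Its mean logarithm per dimer tends to

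$$\ln4+\tfrac{13}4<4.637.$$

Further, $[x]=\frac1{12}$ and $[x^2]\le\frac1{96}+\frac1{200}$. Equation (8) and Jensen's inequality give $[\ln R]<0.119$, and $[-\ln(1-2y^2)]\le\frac{16}7[y^2]<0.016$. The mean logarithm of a factor in Eq. (6) is therefore below

$$-\ln8-\tfrac{17}4+0.119+0.016+0.001<-6.193.$$

Both logarithms are sums of terms with finite variance and finite-range dependence, so they obey the law of large numbers. The conditions $K_k\ge1/n$ and $u_k\ge e^{-n^2}$ fail with probability $O(1/n)$, by a union bound and Markov's inequality. With tilted probability tending to one, the bonds thus form a barrier and the likelihood ratio is at most $e^{4.637n}$. Returning to the box distribution,

$${\rm Prob}(\text{barrier})\ge e^{-hn}=\kappa^{a},\qquad h=4.64,\qquad a=h/d<\tfrac34.\tag{15}$$

A bare bond is weaker than $\kappa$ only with probability $\kappa$. This difference is what invalidates spin-wave scaling.

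The bound on correlations follows at once. Choose the smallest $n$ with $\kappa\beta\le\frac12$. By Eq. (13), each barrier has a crossing with conditional probability at most 1/2, whatever happens on the other bonds. Now $|\langle\vec S_i\cdot\vec S_j\rangle|$ is 3/4 times the probability that $(i,0)$ and $(j,0)$ share a loop, and such a loop crosses every barrier between them. Dividing the intervening bonds into disjoint groups of $2n+1$ gives

$$\overline{|\langle\vec S_i\cdot\vec S_j\rangle|}\le\tfrac34\big(1-\tfrac12\kappa^a\big)^{\lfloor|i-j|/(2n+1)\rfloor}.$$

Since $\kappa\asymp T$, $n=O(\ln\beta)$ and $a<3/4$, this proves Eq. (2).

For the gap and the entropy we also need large charges. Put $\ell=(2n+1)\lceil ne^{hn}\rceil$ and divide the chain into segments of $3\ell$ bonds. By Eq. (15), each outer third of a segment contains a barrier with probability at least $1-e^{-n}$. Select the first barrier in each outer third, and let $B$ be the set of sites between their last bonds. We call $B$ a *block* if both barriers exist and $|Q_B|\ge\sqrt\ell/2$.

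Given the outer thirds and the values of $\epsilon_i$ at the ends of the middle third, $Q_B$ contains a sum of $\ell-1$ independent fair signs. The charge condition therefore fails with probability at most $(2\pi)^{-1/2}+o(1)$. Thus the segments contain blocks independently, each with probability at least 1/2. The operator $S_B^z$ is the difference of two operators obeying Eq. (14).

To bound the gap, fix a small $\eta>0$ and take the largest $n$ with $\ell\le L^{1-\eta}$. Except with a probability smaller than any power of $L$, there are two blocks $B,B'$, and $|Q|\le L^{1/2+\eta}$. One of the sets $I=B,\,B',\,B\cup B'$ then satisfies

$$|Q_I|\ge q,\qquad|Q-Q_I|\ge q,\qquad q=\sqrt\ell/6.$$

Indeed, if $B$ and $B'$ both fail, their charges lie within $q$ of $Q$ and have the same sign, so their union succeeds.

By the Wigner-Eckart theorem, $\vec S_I$ acts within the ground multiplet as $b\,\vec S$, where $\vec S$ is the total spin. If $Q=0$ we set $b=0$. The operator $\vec A=\vec S_I-b\vec S$ maps ground states to excited states only. Let $V$ be the mean of $(A^z)^2$ over the multiplet. We let $\beta\to\infty$ in Eq. (14), which involves at most four barriers, and set $\tau=1/\Delta_L$. Since $S^z$ is conserved,

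$$2V(1-e^{-1})\le320\,n^7(1+\kappa/\Delta_L).\tag{16}$$

It remains to show that $V$ is large. Let $\varphi=Q_I-bQ$. If $|\varphi|\le q/2$, then both $|bQ|$ and $|(1-b)Q|$ are at least $q/2$. In the highest-weight ground state,

$$3V=\langle\vec A^2\rangle\ge|\langle[A^x,A^y]\rangle|=\tfrac12|Q\,b(1-b)|\ge\frac{q^2}{8|Q|}.$$

If $|\varphi|>q/2$, we use Eq. (5). Let $w_\gamma$ be the value of $w_\gamma(\cdot)$ for the whole chain, and set $\Sigma=\sum_\gamma(w_\gamma(I)-bw_\gamma)^2$. Then $4V=\lim_{\beta\to\infty}\mathbb E\Sigma$. In this limit $\sum_\gamma|w_\gamma|=|Q|$ with probability tending to one. Otherwise a suitable choice of signs, which has probability at least $2^{-L}$, would give $|S^z|>|Q|/2$.

So at most $|Q|$ loops have $w_\gamma\ne0$, and all other loops contribute integers to $\varphi=\sum_\gamma(w_\gamma(I)-bw_\gamma)$. The Cauchy-Schwarz inequality gives

$$q/2<|\varphi|\le\Sigma+\sqrt{|Q|\,\Sigma}.$$

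In both cases $V\ge{\rm const}\cdot L^{1/2-2\eta}$. Up to powers of $\ln L$, Eq. (16) yields

$$\Delta_L\lesssim\kappa/V\lesssim L^{-(1-\eta)/a-1/2+2\eta}.\tag{17}$$

As $1/a>4/3$, a small $\eta$ makes the exponent less than $-11/6$. The exceptional samples have $\Delta_L\le L$ and contribute negligibly to the average. This proves Eq. (3).

The entropy needs a further argument, since we must obtain a fixed amount from each block although the blocks interact. Put $m=\ell^{1/3}$ and choose the smallest $n$ with $\kappa\beta\le m/n^9$. Almost surely, a long chain contains at least $L/7\ell$ blocks $B_k$. Let $X_k$ and $X_k'$ be the values of $S^z_{B_k}$ at times $0$ and $\beta/2$. With $\rho$ the Gibbs state, Eq. (14) gives

$$\big\|[S^z_{B_k},\rho^{1/2}]\big\|_2^2=\mathbb E(X_k-X_k')^2\le\Lambda:=m/n,\tag{18}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. By symmetry the same bound holds for every spin axis.

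We sort the loops that meet $B_k$ into three classes.

1. Loops that use a crossing of either barrier. By Eq. (13) there are at most $m$ of them, with probability at least 3/4.
2. *Inner* loops, which use no such crossing but visit a site between the two barriers. They cannot reach any other block. Let $m_k$ count those with $w_\gamma(B_k)\neq0$.
3. The remaining loops. They meet $B_k$ only on the $2n$ dimer sites of its right barrier, so together they carry at most $2n$ of its charge.

Either $\mathbb P(m_k\ge m)\ge\frac12$ for at least half of the blocks, or this fails for at least half of them. We keep only the blocks of the majority type and denote their number by $\mathcal M\ge L/14\ell$.

In the first case the entropy comes from the signs of the inner loops. The spin configurations at times $0$ and $\beta/2$ have joint law $|\langle s|\rho^{1/2}|s'\rangle|^2$. Holevo's bound [16] states that the mutual information obtained by measuring an ensemble is at most the entropy of its average state. Applied to the vectors $\rho^{1/2}|s'\rangle$ and combined with the chain rule, it gives

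$$S(T)\ge\sum_k\mathcal I(X_k;X_k'\mid X_1,\dots,X_{k-1}).$$

By Eq. (18), the event $|X_k-X_k'|\le3\sqrt\Lambda$ has probability at least 8/9. Now replace $X_k'$ by a copy that is conditionally independent given $X_1,\dots,X_{k-1}$. These earlier variables do not depend on the signs of the inner loops of $B_k$. A sum of at least $m$ nonzero terms with independent fair signs takes no value with probability above $m^{-1/2}$ [17]. After the replacement, the event thus has probability at most

$$\tfrac12+(6\sqrt\Lambda+1)/\sqrt m=\tfrac12+o(1).$$

By Pinsker's inequality each mutual information exceeds 1/4, so $S(T)\ge\mathcal M/4$.

In the second case the entropy comes from rotations of large spins. With probability at least 1/4, at most $2m$ loops carry a total charge of modulus at least $\sqrt\ell/3$ in $B_k$. Then $\sum_\gamma w_\gamma(B_k)^2\ge m^2/18$. For a sum of fair signs the fourth moment is at most three times the squared variance. The Paley-Zygmund inequality therefore gives $|X_k|\ge S_*:=m/17$ with overall probability at least 3/64. The spin quantum number of $B_k$ is at least $S_*$ with no smaller probability.

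Let $\Pi$ project onto the states in which at least $\mathcal M/50$ of our blocks have spin at least $S_*$. Then $\langle\Pi\rangle\ge\frac3{64}-\frac1{50}>\frac1{50}$. The positive operator $F=\Pi\rho^{1/2}\Pi$ satisfies $\|F\|_2\ge\langle\Pi\rangle$, as one sees by keeping the diagonal terms in an eigenbasis of $\rho$. Since $\Pi$ commutes with all block spins, the commutator bound (18) also holds for $F$.

Let $U=\prod_kU_k$ rotate each block independently about a uniformly random axis, by a Gaussian angle of variance $2\theta$ with $\theta=6/S_*$. For fixed axes $\hat n_k$, the average over angles acts on operators as $\exp(-\theta\sum_k[\hat n_k\cdot\vec S_{B_k},\,\cdot\,]^2)$. Jensen's inequality and $\theta\Lambda=102/n$ give

$$\mathbb E_U\,{\rm Tr}\,FUFU^\dagger\ge\|F\|_2^2\,e^{-\theta\Lambda\mathcal M/\|F\|_2^2}\ge50^{-2}e^{-O(\mathcal M/n)}.\tag{19}$$

For an upper bound, write the trace as ${\rm Tr}\,(F\otimes F)(U\otimes U^\dagger)P$, where $P$ swaps two copies of the chain. Consider one block, with spins $S$ and $S'$ in the two copies, and set $\vec Y=\vec S-\vec S'$. The average of $U_k\otimes U_k^\dagger$ is rotation invariant. On the multiplet of total spin $j$ it therefore equals the normalized trace of $e^{-\theta Y_z^2}$. On that multiplet $\vec Y^2$ has the value

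$$p=2S(S+1)+2S'(S'+1)-j(j+1)\ge S+S'\ge j,$$

and $Y_z^2$ has mean $p/3$. The operator $Y_z$ changes $j$ by at most 1, and $Y_z^2\le\vec Y^2$. Hence the mean of $Y_z^4$ is at most $(p+2j)\,p/3\le p^2$. By the Paley-Zygmund inequality, $Y_z^2\ge p/6$ with probability at least 1/36.

If $S\ge S_*$, the average of $U_k\otimes U_k^\dagger$ consequently has norm at most $1-(1-e^{-1})/36<e^{-1/60}$. In all other sectors its norm is at most 1. These averages factorize over the blocks, and $F$ is supported on $\Pi$, so

$$\mathbb E_U\,{\rm Tr}\,FUFU^\dagger\le({\rm Tr}F)^2e^{-\mathcal M/3000}\le({\rm Tr}\rho^{1/2})^2e^{-\mathcal M/3000}.\tag{20}$$

Finally,

$$2\ln{\rm Tr}\rho^{1/2}=\beta\int_T^{2T}S(T')\,dT'\le S(2T).$$

Comparing Eqs. (19) and (20) gives $S(2T)\ge\mathcal M/4000-O(1)$.

In both cases $\sigma(2T)\ge{\rm const}/\ell$. Our choice of $n$ makes $\beta$ equal to $\ell^{1/a+1/3}$ up to logarithms. Thus, up to logarithms,

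$$\sigma(T)\gtrsim T^{3a/(3+a)}.\tag{21}$$

Since $a<3/4$, the exponent is below 3/5. This proves Eq. (4).

The box distribution was needed only for the count in Eq. (15). For a symmetric density $\propto|J|^\nu$ on $(-1,1)$, tilt instead to $K_k$ uniform on $(\frac12,1)$ and, for $k<n$, to $\ln v_k$ uniform on $(2\ln\zeta,\ln\zeta)$. As $\zeta\to0$, one may take

$$d=[-\ln v]-O(1),\qquad h=(1+\nu)[-\ln v]-\ln\ln(1/\zeta)+O(1).$$

Hence $a<1+\nu$ for small $\zeta$. By Eq. (17), the gap closes strictly faster than the formula $z=\frac12+\frac1{1+\nu}$ of Ref. [6] allows, for every $-1<\nu\le0$.

As a check on the mechanism, which is an estimate and not a proof, one may keep only the factors $v/2K$ in Eq. (6) and drop the restrictions (7). The tail exponent for the box distribution is then fixed by

$$\tfrac12\int_0^1(2K)^a\,dK\int_0^1v^{-a}\,dv=1,$$

that is, $2^{a-1}=1-a^2$. This gives $a\approx0.53$. If $z=\frac12+\frac1a$ holds as an equality, then $\alpha\approx0.21$, close to the fit of Ref. [4]. This suggests that the fitted exponent measures the frequency of singlet barriers.

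In summary, the anomalous low-temperature behavior of the box-distributed chain persists to arbitrarily large scales. The gap obeys $z\ge11/6$, equivalently $\alpha\le3/11$, and both the entropy and the correlation length violate spin-wave scaling. The proof leaves several questions open. It gives no bounds in the opposite direction, so it does not choose between the numerical exponents of Refs. [4] and [8]. The entropy exponent $3/5$ is weaker than the value $6/11$ that the gap bound suggests. We have not proved the Curie constant $1/12$, decided whether the ground state is ordered, or treated the $\pm J$ chain that is the main subject of Ref. [6].

---

[1] T. N. Nguyen, P. A. Lee, and H.-C. zur Loye, Science **271**, 489 (1996).

[2] M. Sigrist and A. Furusaki, J. Phys. Soc. Jpn. **65**, 2385 (1996).

[3] E. Westerberg, A. Furusaki, M. Sigrist, and P. A. Lee, Phys. Rev. Lett. **75**, 4302 (1995); Phys. Rev. B **55**, 12578 (1997).

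[4] B. Frischmuth and M. Sigrist, Phys. Rev. Lett. **79**, 147 (1997).

[5] B. Frischmuth, M. Sigrist, B. Ammon, and M. Troyer, Phys. Rev. B **60**, 3388 (1999).

[6] M. Fava, J. L. Jacobsen, and A. Nahum, Proc. Natl. Acad. Sci. U.S.A. **121**, e2401292121 (2024).

[7] R. B. Stinchcombe and I. R. Pimentel, Phys. Rev. B **38**, 4980 (1988).

[8] S. Li, H. Shao, and A. W. Sandvik, arXiv:2408.12911.

[9] S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

[10] R. A. Hyman, K. Yang, R. N. Bhatt, and S. M. Girvin, Phys. Rev. Lett. **76**, 839 (1996).

[11] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).

[12] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[13] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

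[16] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[17] P. Erdős, Bull. Am. Math. Soc. **51**, 898 (1945).
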